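# On the limits of block-wise and reference panel-based genetic prediction under drift and recombination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Most polygenic scores combine marginal association statistics with a local estimate of linkage disequilibrium (LD), usually taken from a reference panel. Exact results for such scores concern particular estimators and a fixed, often block-diagonal, LD matrix. Here LD is generated by the Wright–Fisher diffusion with recombination, and we determine the best accuracy attainable for a Gaussian polygenic trait by linear or nonlinear estimators. With $p$ variants and a proportional training sample, three restrictions have exactly the same cost: a window of $p^a$ variants, a panel of $p^a$ individuals, and a panel population that diverged $p^{-a}$ coalescent units ago. The optimal accuracy has a closed form and is attained by a block-wise ridge estimator with one correction term. For every $a<1$, it stays bounded away from the heritability however large the ratio of sample size to dimension. The proof rests on showing that long-range LD cannot be predicted from the past of the population together with $O(p)$ nats of further information.

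## 1 Introduction

Genetic risk prediction is usually based on summary data from genome-wide association studies (GWAS). The analyst receives $\hat\beta_S=n^{-1}X^Ty$ for $p$ variants but not the genotypes $X$. The LD matrix $\Sigma$ is estimated from a reference panel $W$, within windows or approximately independent blocks (Vilhjálmsson et al., 2015; Berisa and Pickrell, 2016; Ge et al., 2019).

Zhao, Zheng and Zhu (2024) derived limiting accuracies for block-wise and panel-based ridge estimators, building on Dobriban and Wager (2018). They assume that $\Sigma$ is exactly block-diagonal, and the loss they find vanishes as $n/p\to\infty$. Su et al. (2024) obtained exact risks for panel-based ridge and lasso estimators when the panel size is proportional to $p$. Li, Cai and Li (2022) proved minimax rates for sparse effects. These papers all treat $\Sigma$ as a deterministic parameter, and none identifies the best accuracy over all estimators for a polygenic trait.

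Population genetics suggests that the choice of $\Sigma$ matters. Under drift and recombination, the mean squared correlation of two variants decays only as the reciprocal of their distance (Hill and Robertson, 1968; Sved, 1971). Each doubling of distance therefore contributes the same amount of LD. This fact underlies the approximate accuracy formulas for individual-level data (Goddard, 2009), and genealogical models now support prediction algorithms for such data (Lee et al., 2026). We ask what it implies for summary data.

- The first question concerns windows. If each weight may depend only on nearby association statistics, what is the best possible accuracy, even when all LD is known?
- The second question concerns panels. If the estimator is unrestricted but LD must be learned from a finite, possibly mismatched panel, what is the best possible accuracy?

The two questions have the same answer. Let $h^2$ be the heritability. If the window length or the effective panel size is $p^{a+o(1)}$, the optimal out-of-sample $R^2$ is $h^2F(a)$, with $F$ given in (4). The function $F$ is strictly increasing, and for $a<1$ it remains below one as $n/p\to\infty$. Thus neither a larger GWAS nor a better algorithm can replace a larger panel.

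The main methodological step is to write $\Sigma$ as the endpoint of a matrix martingale in which LD appears one distance scale at a time. This makes precise the principle that LD at longer distances reflects more recent history (Hayes et al., 2003). We show that the late increments of the martingale are uncorrelated, to leading order, with every banded matrix and with every matrix carrying only $O(p)$ nats about them. The second statement uses the change-of-measure argument of Russo and Zou (2016) and Xu and Raginsky (2017). A Gaussian identity then associates such a matrix with each nonlinear estimator.

Section 2 describes the model and the estimators. Sections 3 and 4 treat block-wise and panel-based estimators. Section 5 evaluates the formula numerically, and Section 6 discusses its scope. All proofs are in the supplement.

## 2 LD model and summary data estimators

### 2.1 Model setups

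Individuals are haplotypes $\xi\in\{0,1\}^p$ at $p$ equally spaced variants on one chromosome. The population at time $t\le0$ is a probability measure $\mu_t$ on haplotypes. Time is in coalescent units, the present is $t=0$, and $r$ is the crossover rate between adjacent variants. Write $\mu^{(j)}$ for the product of the marginals of $\mu$ on $\{1,\dots,j\}$ and $\{j+1,\dots,p\}$.

**Condition 1.**

(a) At time $-t_0$, where $t_0=r^{-1/2}$, the population is arbitrary and deterministic, with allele frequencies in $[c,1-c]$ for a constant $c>0$.

(b) On $[-t_0,0]$ it follows the neutral Wright–Fisher diffusion with recombination. That is, for functions $\phi,\phi'$ of the haplotype,
$$d\mu_t(\phi)=r\sum_{j=1}^{p-1}(\mu_t^{(j)}-\mu_t)(\phi)\,dt+dM_t(\phi),\qquad d\langle M(\phi),M(\phi')\rangle_t=\gamma_t\operatorname{Cov}_{\mu_t}(\phi,\phi')\,dt,$$
where the $M(\phi)$ are continuous martingales.

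(c) The inverse relative population size is $\gamma_t=\gamma\{\log(1/|t|)/\log p\}$, for a fixed continuous $\gamma:[0,\infty]\to(0,\infty)$.

(d) As $p\to\infty$, we have $(\log p)/r\to\kappa\in(0,\infty)$ and $p/n\to\omega\in(0,\infty)$.

Part (a) places no restriction on the initial LD, and hence none on earlier demography. A population of constant size has $\gamma\equiv1$. Part (d) keeps the average LD score bounded and greater than one. For constant size, $rp$ equals $2N_e$ times the map length, and $p/\kappa$ agrees to first order with Goddard's (2009) effective number of chromosome segments.

Let $\sigma_j^2$ be the variance of $\xi_j$ at time $-t_0$. The standardized genotype at time $t$ has entries $x_j=\{\xi_j-\mu_t(\xi_j)\}/\sigma_j$. The LD matrix at time $t$ is $R_t=\mu_t(xx^T)$, and $\Sigma=R_0$. Let $\mathcal F_t$ be the history of the population up to time $t$.

Given $\mathcal F_0$, the $n$ rows of $X$ are independent standardized draws from $\mu_0$. We write $\mathcal D$ for the pair consisting of the whole history and $X$, and put
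$$y=X\beta+\epsilon,\qquad \hat\Sigma=n^{-1}X^TX,\qquad \hat\beta_S=n^{-1}X^Ty.$$

**Condition 2.** For a fixed $h^2\in(0,1)$, we have $\beta\sim N(0,h^2I/p)$ and $\epsilon\sim N\{0,(1-h^2)I\}$. The released statistics are $s=\hat\beta_S+(\delta/p)^{1/2}\zeta$, where $\zeta\sim N(0,I)$ and $\delta\ge0$ is fixed. The vectors $\beta,\epsilon,\zeta$ are independent of each other and of all genotype data.

The parameter $\delta$ models finite precision. Our upper bounds hold for every $\delta>0$, however small, and our estimators attain them as $\delta\to0$.

### 2.2 Block-wise and panel-based estimators

**i) Local estimators.** An estimator is *local with window $w$* if each $\hat\beta_i$ is a measurable function of $(s_j)_{|j-i|\le w}$ and of arbitrary genotype data, possibly all of $\mathcal D$. This includes block-wise ridge, lasso, Bayesian and principal component estimators with fixed tuning parameters.

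**ii) Panel-based estimators.** The panel $W$ consists of $n_w$ independent present-day haplotypes from a sister population. That population coincides with $\mu_t$ up to time $-t_d$, where $0\le t_d\le t_0$, and then evolves independently under the same law. A matched panel has $t_d=0$. The *effective panel size* is
$$n_e=(n_w^{-1}+t_d)^{-1}.$$
A *panel-based estimator* is any measurable function of $s$, $W$, and a further discrete summary of genotype data with entropy $O(p)$, such as rounded allele frequencies. It need not be local.

**iii) Block-wise spectral estimators.** Let $\mathrm{Blk}_w$ keep the consecutive diagonal blocks of length $w$ and set all other entries to zero. Put $\hat\Sigma_B=\mathrm{Blk}_w\hat\Sigma$, and define $\hat\Sigma_{BW}$ in the same way from the standardized sample covariance of $W$. For a function $f$, we consider $f(\hat\Sigma_B)s$ and $f(\hat\Sigma_{BW})s$. The choice $f(z)=(z+\lambda')^{-1}$ gives block-wise ridge regression with penalty $\lambda'$.

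Accuracy is the squared correlation between the score and the trait of a new individual from $\mu_0$:
$$A^2(\hat\beta)=\frac{(E\,\hat\beta^T\Sigma\beta)^2}{E(\hat\beta^T\Sigma\hat\beta)\,E(y_{\rm new}^2)}.$$
Here $E(y_{\rm new}^2)\to1$. A sequence of estimators is *regular* if $0<E\|\hat\beta\|^2\le C\,E(\hat\beta^T\Sigma\hat\beta)<\infty$ for some constant $C$. This excludes weights that cancel so nearly that the variance of the score is negligible relative to their squared norm.

## 3 Block-wise estimators

LD created at time $t$ survives to the present over distances of order
$$\ell_t=\min\big[p,\ \max\{1,\,(r|t|)^{-1}\}\big].$$
Fix $a\in[0,1]$ and a time $t_1$ with $\ell_{t_1}=p^{a+o(1)}$. The matrix $G=E(\Sigma\mid\mathcal F_{t_1})$ is the short-range part of $\Sigma$. The amounts of LD below and above this range are
$$u=\kappa\int_0^a\gamma(b)\,db,\qquad v=\kappa\int_a^1\gamma(b)\,db.$$
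We also set $\lambda_0=\omega(1-h^2)/h^2$ and $\lambda=\omega/h^2+v$.

Let $\nu=\nu_u$ be the free log-normal law with mean one. We use two facts about it (Bercovici and Voiculescu, 1992; Biane, 1997). It has compact support in $(0,\infty)$. Also, $\varphi(\theta)=\int \theta z(1-\theta z)^{-1}\nu(dz)$ satisfies
$$\theta=\varphi(1+\varphi)^{-1}e^{-u\varphi}\tag{1}$$
for $\theta$ near zero and for all $\theta<0$. Write $\nu(\cdot)$ for integration in $z$. Given $f$, put $g(z)=zf(z)$ and
$$\psi(z)=z(z+v),\qquad \psi_f(z)=z\big\{(z+\lambda)g(z)+v\,\nu(zg)+v\,\nu(g)(z+\lambda+v/2)\big\}.$$

We first give the limits of the trace functions that determine accuracy.

**Theorem 1.** *Assume Condition 1. Let $f$ be bounded and Lipschitz. Let $T$ be any random matrix with $E\|T\|_F^2=O(p)$ and $T_{ij}=0$ for $|i-j|>w$, where $w\le\ell_{t_1}$ and $w=o(p)$. Then*
$$p^{-1}E\operatorname{tr}\big[T^T\{\Sigma\hat\Sigma-\psi(G)\}\big]\to0,\tag{2}$$
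$$p^{-1}E\operatorname{tr}\big[T^T\{\Sigma f(G)(\hat\Sigma^2+\lambda_0\hat\Sigma)-\psi_f(G)\}\big]\to0.\tag{3}$$
*Moreover, $p^{-1}E\operatorname{tr}\phi(G)\to\nu(\phi)$ for every continuous $\phi$ of polynomial growth.*

The matrix $T$ may depend on $\Sigma$ and $X$ in any way. This freedom allows a bound over all local estimators. To state it, let $d\in(0,1)$ be the unique solution of $\lambda d=(1-d)e^{-ud}$, let $\eta=v^2/\{2(1+v)\}$, and define
$$\boxed{\;F(a)=1-\Big(e^{ud}+\frac{1+v}{\lambda-\eta}\Big)^{-1}\;}\tag{4}$$
and
$$f_*(z)=\frac{1-v\alpha+\eta\alpha/z}{z+\lambda},\qquad \alpha=\frac1{1+v+(\lambda-\eta)e^{ud}}.\tag{5}$$
Outside the support of $\nu$, modify $f_*$ to be positive, bounded and Lipschitz.

**Theorem 2.** *Assume Conditions 1 and 2, and let $w=p^{a+o(1)}$ with $w=o(p)$.*

*(a) For every $\delta\ge0$ and every positive bounded Lipschitz $f$, the estimator $f(\hat\Sigma_B)s$ is regular and*
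$$A^2\{f(\hat\Sigma_B)s\}\to\frac{h^4\,\nu(f\psi)^2}{h^2\nu(f\psi_f)+\delta\,\nu(zf^2)}.\tag{6}$$
*For $f=f_*$, this limit is $h^2F(a)-O(\delta)$.*

*(b) For every $\delta>0$, every regular local estimator with window $w$ satisfies*
$$\limsup A^2(\hat\beta)\le h^2F(a).$$

The optimal estimator differs from ordinary block-wise ridge regression in two ways. Its penalty $\omega/h^2+v$ does not vanish as $n/p$ grows, because the omitted LD acts as noise. It also contains the term $\eta\alpha/z$, which gives extra weight to directions with small local variance.

For comparison, let $\hat\beta_R=\{\hat\Sigma+p(1-h^2)(nh^2)^{-1}I\}^{-1}\hat\beta_S$ be the ridge estimator that uses the whole in-sample LD matrix.

**Corollary 1.** *The function $F$ is strictly increasing on $[0,1]$. The marginal estimator $\hat\beta_S$ has limiting accuracy $h^2F(0)$, and $\liminf A^2(\hat\beta_R)\ge h^2F(1)$. As $\omega\to0$, we have $F(1)\to1$, whereas for $a<1$ and every $\omega$,*
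$$1-F(a)\ge\Big\{e^u+\frac{2(1+v)^2}{v(2+v)}\Big\}^{-1}>0.$$

Under drift and recombination, the gap between local and global LD adjustment therefore persists in large samples.

## 4 Reference panel-based estimators

A panel contains whole chromosomes, so a panel-based estimator may try to learn LD at every distance. It may also try to infer LD from $s$ itself. The next theorem limits both possibilities. We write $\mathrm I$ for mutual information and $\mathrm H$ for entropy.

**Theorem 3.** *Assume Condition 1.*

*(a) The limits (2) and (3) also hold for every random matrix $T$, banded or not, with $E\|T\|_F^2=O(p)$ and $\mathrm I(T;\mathcal D\mid\mathcal F_{t_1})=O(p)$.*

*(b) If $\min(n_e,p)=p^{a+o(1)}$, there is a time $t_1$ with $\ell_{t_1}=p^{a+o(1)}$ and $\mathrm I(W;\mathcal D\mid\mathcal F_{t_1})=O(p)$.*

This leads to our main result.

**Theorem 4.** *Assume Conditions 1 and 2. Suppose that $n_e\to\infty$ and $\min(n_e,p)=p^{a+o(1)}$.*

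*(a) If $w=p^{a+o(1)}$ and $w=o\{\min(n_e,p)\}$, then Theorem 2(a) holds with $\hat\Sigma_{BW}$ in place of $\hat\Sigma_B$. In particular, $f_*(\hat\Sigma_{BW})s$ has limiting accuracy $h^2F(a)-O(\delta)$.*

*(b) For every $\delta>0$, every regular panel-based estimator satisfies*
$$\limsup A^2(\hat\beta)\le h^2F(a).$$

Once LD must come from a panel, nothing more is lost by working block by block, provided the block length is slightly below the effective panel size. Even a Bayesian analysis based on the true evolutionary model cannot do better, as long as its weights are regular. The theorem also supports the proposal of Wen and Stephens (2010) to taper panel LD over a distance proportional to the panel size. Enlarging a panel beyond $1/t_d$ individuals gives no first-order gain.

Blocks that are too long for the panel are harmful.

**Corollary 2.** *Let $\delta=0$, $w\le p$ and $w/n_w\to\infty$. For every fixed $\lambda'>0$, the estimator $(\hat\Sigma_{BW}+\lambda'I)^{-1}s$ has limiting accuracy $h^2F(0)$, the same as with no LD adjustment.*

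## 5 Numerical illustration

The table evaluates the limit (4) for a population of constant size with $\kappa=10$ and $h^2=0.5$.

| $n/p$ | $F(0)$ | $F(0.5)$ | $F(0.75)$ | $F(1)$ |
|---|---|---|---|---|
| 1 | 0.60 | 0.64 | 0.67 | 0.75 |
| 10 | 0.66 | 0.72 | 0.78 | 0.95 |
| $\to\infty$ | 0.67 | 0.73 | 0.79 | 1 |

In this example, a GWAS with $n=p$ and a panel of size $p$ gives higher accuracy than any value of $n/p$ with a panel of size $p^{1/2}$.

## 6 Discussion

We have determined the exact first-order cost of local and panel-based prediction when LD arises from drift and recombination. Window length, panel size and panel divergence enter through one exponent, and demography enters through the two integrals $u$ and $v$. Recent population growth reduces $v$, while a recent bottleneck increases it.

The limit (6) uses only the first two moments of $\beta$ and $\epsilon$. As $\delta\to0$, the value $h^2F(a)$ is therefore also the best accuracy that can be guaranteed over all effect distributions with these moments. For a particular sparse distribution, nonlinear methods may do better, and we do not determine by how much.

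The model has one chromosome, haploid individuals and common variants, with no selection or mutation during the short period $[-t_0,0]$. The small parameter is $1/\log p$, so convergence is slow, and the table should not be read as a forecast for a particular cohort.

---

# Supplement: Proofs

## S1 The LD martingale

For random $p\times p$ matrices, put $\langle P,Q\rangle=\operatorname{tr}(P^TQ)$ and $\|P\|_q=(p^{-1}E\operatorname{tr}|P|^q)^{1/q}$. These norms satisfy Hölder's inequality. Call $P$ *bounded* if $\|P\|_q=O(1)$ for all finite $q$. Write $P\approx Q$ if $\|P-Q\|_q\to0$ for all finite $q$. For bounded matrices, it suffices by interpolation to check one $q\ge1$, and $\approx$ is preserved by products.

Times are deterministic and may depend on $p$, so a limit proved for all sequences of times holds uniformly in time. Constants $C$ do not depend on $p$, on time, or on the auxiliary constants $L$ and $\Lambda$. The symbol $o(1)$ refers to $p\to\infty$ with $L$ and $\Lambda$ fixed.

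Itô's formula gives
$$dR_{t,ij}=-(\gamma_t+r|i-j|)R_{t,ij}\,dt+dM_t(x_ix_j).$$
Let $\circ$ denote the entrywise product, and define
$$K_{t,ij}=\exp\Big(-\int_t^0\gamma_{t'}\,dt'-r|t||i-j|\Big),\quad \Sigma_t=K_t\circ R_t,\quad Y_t=K_t\circ xx^T,\quad Z_t=Y_t-\Sigma_t.$$
Then $d\Sigma_t=dM_t(Z_t)$. Hence $\Sigma_t=E(\Sigma\mid\mathcal F_t)$ and $G=\Sigma_{t_1}$.

The matrix $K_t$ is positive semidefinite with row sums at most $3\ell_t$, and $|x_j|\le C$. Consequently
$$\mu_t(Z_t^2)\preceq\mu_t(Y_t^2)\preceq C\ell_t\Sigma_t,\qquad |Z_{t,ij}|\le Ce^{-|i-j|/\ell_t},\qquad \|\Sigma_t-\Sigma_{t'}\|_2^2\le C\Big|\int_{t'}^t\ell\,\Big|.\tag{S1}$$
Since $rt_0\to\infty$ and $t_0\to0$, we also have $\|\Sigma_{-t_0}-I\|_{\rm op}\to0$.

Put $u_t=\int_{-t_0}^t\gamma_{t'}\ell_{t'}\,dt'$. Direct integration gives $u_{t_1}\to u$ and $u_0-u_{t_1}\to v$. The times outside $\mathcal B=\{t:r\le\ell_t\le p/r\}$ contribute $o(1)$ to $\int\ell_t\,dt$.

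**Lemma S1.** *(a) The matrix $\Sigma_t$ is bounded. So is $\hat\Sigma_J=|J|^{-1}\sum_{k\in J}x_kx_k^T$ for any set $J$ of at least $n/3$ training rows $x_k$.*

*(b) For each $q$ there is a $q'$ such that, for $\mathcal F_t$-measurable $P$,*
$$\|\mu_t(Y_tPY_t)\|_q+\|\mu_t(Z_tPZ_t)\|_q\le C\ell_t\|P\|_{q'}.$$
*In particular, for a fixed $q'$ and $\mathcal F_t$-measurable $U,V$, we have $E\mu_t\|UZ_tV\|_F^2\le Cp\ell_t\|U\|_{q'}^2\|V\|_{q'}^2$.*

*Proof.* (a) Young's inequality in an eigenbasis of $\Sigma_t$ gives $\operatorname{tr}(Z_t\Sigma_t^iZ_t\Sigma_t^j)\le\operatorname{tr}(Z_t^2\Sigma_t^{i+j})$. By Itô's formula and (S1),
$$\tfrac{d}{dt}E\operatorname{tr}\Sigma_t^k\le C_k\ell_tE\operatorname{tr}\Sigma_t^{k-1}.$$
Since $\int\ell_t\,dt=O(1)$, induction on $k$ proves the first claim.

For the second, add the rows one at a time. If $Q\succeq0$ and $P\succeq0$ has rank one and bounded norm, expanding the power gives $\operatorname{tr}(Q+P)^k-\operatorname{tr}Q^k\le C_k\sum_{i<k}\operatorname{tr}(Q^iP)$. Each new row therefore increases $E\operatorname{tr}Q^k$ by at most $C_kn^{-1}E\operatorname{tr}(I+Q^k+\Sigma^k)$. Apply Gronwall's inequality.

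(b) Let $q>1$ have conjugate exponent $q^*$. Choose $1<b<q^*$, with conjugate $b^*$. Expand $T$ and $P$ in their singular value decompositions, and apply Young's inequality to each product of singular values. This gives
$$|\langle T,Y_tPY_t\rangle|\le\operatorname{tr}\big\{(|T|^b+|T^T|^b+|P|^{b^*}+|P^T|^{b^*})Y_t^2\big\}.$$
Suppose that $T$ is $\mathcal F_t$-measurable and $\|T\|_{q^*}=\|P\|_{2b^*}=1$. By (S1), part (a) and Hölder's inequality, the right side has expectation at most $Cp\ell_t$. Duality proves the bound for $Y_t$. The rest follows from $\mu_t(Z_tPZ_t)=\mu_t(Y_tPY_t)-\Sigma_tP\Sigma_t$ and $\|UZ_tV\|_F^2=\langle U^TU,Z_tVV^TZ_t\rangle$. ∎

Let $\Gamma_t$ be the covariance operator of $Y_t$ under $\mu_t$, acting on matrices with the inner product $\langle\cdot,\cdot\rangle$.

**Lemma S2.** *Let $t\ge-t_0/2$.*

*(a) For $i\ne j$, we have $ER_{t,ij}^2\le C/(r|i-j|)$.*

*(b) We have $E\operatorname{tr}\Gamma_t^2\le Cp\ell_t^2$, and also $E\operatorname{tr}\Gamma_0^2\le Cp^3/r$.*

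*(c) Let $t'<t$. Let $\phi,\phi'$ be $\mathcal F_{t'}$-measurable functions bounded by one, depending on two intervals of at most $w$ variants at distance $D$. Then*
$$|E\operatorname{Cov}_{\mu_t}(\phi,\phi')|\le C\{e^{-rD(t-t')}+w/D\}.$$

*Proof.* For $i_1\le i_2\le i_3\le i_4$, let $\chi=\mu_t(x_{i_1}x_{i_2}x_{i_3}x_{i_4})-R_{i_1i_2}R_{i_3i_4}$. The derivative of $\chi$ in the direction $\mu^{(j)}-\mu$ is $-\chi$ in each of the cases $i_1\le j<i_2$, $i_2\le j<i_3$ and $i_3\le j<i_4$. It is zero for all other $j$. The Itô correction and quadratic variation of $\chi$ have bounded rates. Thus, with $D=i_4-i_1\ge1$,
$$\tfrac d{dt}E\chi^2\le-2rD\,E\chi^2+C,\qquad\text{so}\qquad E\chi^2\le Ce^{-\sqrt rD}+\frac C{rD}\le\frac C{rD}.$$
The same argument applied to $R_{t,ij}$ proves (a).

For (b), write
$$\operatorname{tr}\Gamma_t^2=\sum_{i,j,k,l}K_{ij}^2K_{kl}^2c_{ijkl}^2,\qquad c_{ijkl}=\chi+R_{i_1i_2}R_{i_3i_4}-R_{ij}R_{kl},$$
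where $i_1,\dots,i_4$ are the sorted indices. The last two terms cancel unless the sorted pairing matches $i$ with $k$ or $l$, in which case the intervals spanned by $\{i,j\}$ and $\{k,l\}$ meet. Hence
$$c_{ijkl}^2\le C\big(\chi^2+R_{ik}^2+R_{il}^2+R_{ij}^2R_{kl}^2\,1_{\text{the intervals meet}}\big).$$
The first three terms contribute at most $Cp\ell_t^2\{1+(\log p)/r\}$ in expectation. In the fourth, we may assume by symmetry that $k$ lies between $i$ and $j$. Its contribution is then at most
$$C\ell_t\sum_{i,j}(1+|i-j|)K_{ij}^2ER_{ij}^2\le Cp\ell_t^2.$$
At $t=0$, there are $O(pD^2)$ quadruples of diameter $D$, so the terms $\chi^2$ contribute $O(p^3/r)$. The products contribute at most $CE(\operatorname{tr}\Sigma^2)^2=O(p^2)$.

For (c), each of the $D$ crossover points between the intervals contributes $-r\operatorname{Cov}$ to the drift of the covariance. Each of the at most $2w$ points inside them contributes $O(r)$, and resampling contributes $-\gamma_t\operatorname{Cov}$. Take expectations and solve the resulting linear equation. ∎

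For $t\ge t_1$, a *polynomial at time $t$* means a fixed noncommutative polynomial in $\Sigma_t$ and $G$.

**Lemma S3.** *(a) For all $t$ and $w$, we have $\|\Sigma_t-\mathrm{Blk}_w\Sigma_t\|_2^2\le C\{1+\log_+(\ell_t/w)\}/r$.*

*(b) Let $P$ be a polynomial at time $t\in\mathcal B$, and fix $L,\Lambda\ge3$. There is an $\mathcal F_{Lt}$-measurable block-diagonal matrix $\tilde P$, with block length $\lfloor\ell_t/L\rfloor$, such that $\|\tilde P\|_{\rm op}\le\Lambda$ and $\|P-\tilde P\|_q\le C_q/\Lambda+o(1)$.*

*Proof.* At most $2p\min(1,D/w)$ ordered pairs at distance $D$ lie in different blocks. For $t\ge-t_0/2$, Lemma S2(a) bounds the left side of (a) by
$$\frac Cr\sum_{D\ge1}\min(1,D/w)\,D^{-1}e^{-2D/\ell_t},$$
which gives the claim. For $t<-t_0/2$, use $K_{t,ij}^2\le e^{-\sqrt r|i-j|}$.

For (b), let $w=\lfloor\ell_t/L\rfloor$. Replace $\Sigma_t$ by $\mathrm{Blk}_w\Sigma_{Lt}$ and $G$ by $\mathrm{Blk}_w\Sigma_{\min(t_1,Lt)}$. By (a) and (S1), the resulting matrix $P'$ satisfies $P'\approx P$. Capping its singular values at $\Lambda$ changes it by at most $\|P'\|_{2q}^2/\Lambda$ in $\|\cdot\|_q$. ∎

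## S2 Theorems 1 and 3 (trace functions)

Call $T$ a *test matrix* if $\|T\|_2=O(1)$ and either $T$ is banded as in Theorem 1 or $\mathrm I(T;\mathcal D\mid\mathcal F_{t_1})=O(p)$. Write $P\simeq Q$ if $E\langle T,P-Q\rangle=o(p)$ for every test matrix. Diagonal matrices are banded, so for bounded matrices $P\simeq Q$ implies $\operatorname{diag}P\approx\operatorname{diag}Q$.

The next three lemmas handle the Itô drift, the martingale term and the sampling of $X$.

**Lemma S4.** *Let $P$ be a polynomial at time $t\in\mathcal B$. Suppose that $\operatorname{diag}(P\Sigma_t)\approx\pi I$ for a bounded deterministic scalar $\pi$. Then $\ell_t^{-1}\mu_t(Z_tPZ_t)\approx\pi\Sigma_t$.*

*Proof.* Drop the subscript $t$ from $K$, $Y$ and $\ell$. Let $\Theta=\operatorname{Diag}(x)$, so that $Y=\Theta K\Theta$. We first show that
$$E\mu_t\big\|K^{1/2}(\Theta P\Theta-\pi I)K^{1/2}\big\|_F^2=o(p\ell).\tag{S2}$$

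Replace $P$ by the matrix $\tilde P$ of Lemma S3(b). By Lemma S1(b), the squared error is at most $Cp\ell\{\Lambda^{-2}+o(1)\}$. Index the blocks, of length $w=\lfloor\ell/L\rfloor$, by $b$ and $c$. A final incomplete block contributes $o(p\ell)$ and is ignored. The matrix $Q=\Theta\tilde P\Theta-\pi I$ is block-diagonal with norm at most $C\Lambda$. Put
$$q_b=w^{-1}\mathbf 1^TQ_b\mathbf 1=w^{-1}x_b^T\tilde P_bx_b-\pi.$$

The entries of the block $K_{bc}$ equal $k_{bc}\{1+O(1/L)\}$ for a number $k_{bc}\le e^{-|b-c|w/\ell}$. Therefore
$$\operatorname{tr}(KQKQ^T)=\sum_{b,c}k_{bc}^2w^2\{q_bq_c+O(\Lambda^2/L)\},\qquad\sum_{b,c}k_{bc}^2w^2\le Cp\ell.$$
The pairs with $|b-c|\le\sqrt L+1$ have total weight at most $Cp\ell/\sqrt L$.

For the other pairs, recenter $x$ at the allele frequencies of time $Lt$. This changes $q_b$ by $o(1)$ in mean and makes it an $\mathcal F_{Lt}$-measurable function of the haplotype. Lemma S2(c) with $t'=Lt$ then gives
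$$E\mu_t(q_bq_c)=E\{\mu_t(q_b)\mu_t(q_c)\}+O(\Lambda^2/\sqrt L)+o(1).$$

Now $\mu_t(q_b)$ is the average over block $b$ of the diagonal entries of $\tilde PR_t-\pi I$. Within a block, $|R_{t,ij}-\Sigma_{t,ij}|\le C(L^{-1}+t_0)|\Sigma_{t,ij}|$. By the hypothesis on $P$, the average over $b$ of $E\mu_t(q_b)^2$ is therefore at most $C(\Lambda^{-2}+\Lambda^2L^{-2})+o(1)$.

Altogether, the left side of (S2) is at most $Cp\ell\{\Lambda^{-2}+\Lambda^2L^{-1/2}+o(1)\}$. Letting $p$, then $L$, then $\Lambda$ tend to infinity proves (S2).

Next let $\mathcal E=\mu_t(YPY)-\pi K^2\circ R_t$, where $K^2$ is the matrix square. For $\mathcal F_t$-measurable $T$ with $\|T\|_{\rm op}\le1$,
$$E\langle T,\mathcal E\rangle=E\mu_t\big\langle K^{1/2}\Theta T\Theta K^{1/2},\ K^{1/2}(\Theta P\Theta-\pi I)K^{1/2}\big\rangle=o(p\ell),$$
by Cauchy–Schwarz, Lemma S1(b) and (S2). Thus $\|\mathcal E\|_1=o(\ell)$. The matrix $\mathcal E/\ell$ is bounded, by Lemma S1(b) and $0\preceq K^2\circ R_t\preceq3\ell\Sigma_t$. Hence $\mathcal E/\ell\approx0$.

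It remains to compare $K^2/\ell$ with $K$. For $D=|i-j|$,
$$\sum_{k\in\mathbb Z}e^{-(|i-k|+|k-j|)/\ell}=\{D+\coth(1/\ell)\}e^{-D/\ell}.$$
If $i$ and $j$ are at least $\sqrt{p\ell}$ from both ends of the chromosome, it follows that $|(K^2/\ell-K)_{ij}|\le C\{o(1)+D/\ell\}e^{-D/\ell}$. The other indices form a vanishing fraction, and for them the bound holds with $1$ in place of $o(1)$. Lemma S2(a) now gives
$$\|(K^2/\ell-K)\circ R_t\|_2^2\le o(1)+\frac Cr\sum_{D\ge1} D\ell^{-2}e^{-2D/\ell}\to0.$$
Finally, $\ell^{-1}\Sigma_tP\Sigma_t\approx0$, so $Y$ may be replaced by $Z_t$. ∎

**Lemma S5.** *Let $U_t,V_t$ be polynomials at time $t$, and let $t_2\ge t_1$. Then $N=\int_{t_1}^{t_2}U_t\,d\Sigma_t\,V_t$ satisfies $N\simeq0$.*

*Proof.* We approximate $N$ by a martingale whose increments live on a narrow range of distances and have small covariance in every direction.

For $t\in\mathcal B$, take $\tilde U_t$ and $\tilde V_t$ from Lemma S3(b). Let $\mathcal A_t$ be the $0$–$1$ matrix indicating $\ell_t/L<|i-j|\le L\ell_t$. Let $\Pi_t$ be the spectral projection of $\Gamma_t$ onto eigenvalues at most $L\ell_t$. Define
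$$H_t=\mathcal A_t\circ\{\tilde U_t(\Pi_tZ_t)\tilde V_t\},\qquad\tilde N=\int_{[t_1,t_2]\cap\mathcal B}dM_t(H_t).$$

Passing from $U_tZ_tV_t$ to $H_t$ involves three errors, each measured by $E\mu_t\|\cdot\|_F^2$.

- Replacing $U_t,V_t$ by $\tilde U_t,\tilde V_t$ costs at most $Cp\ell_t\{\Lambda^{-2}+o(1)\}$, by Lemma S1(b).
- The entries of $\tilde U_tZ_t\tilde V_t$ outside $\mathcal A_t$ involve only equal or adjacent blocks of $Z_t$, or entries of $Z_t$ at distance above $(L-2)\ell_t$. By (S1), deleting them costs at most $C\Lambda^4p\ell_t/L$.
- Inserting $\Pi_t$ costs at most $\Lambda^4E\operatorname{tr}\Gamma_t^2/(L\ell_t)\le C\Lambda^4p\ell_t/L$, by Lemma S2(b).

The times outside $\mathcal B$ are negligible by Lemma S1(b). The Itô isometry therefore gives
$$\|N-\tilde N\|_2^2\le C(\Lambda^{-2}+\Lambda^4/L)+o(1).$$
It thus suffices to prove $\tilde N\simeq0$ for fixed $L$ and $\Lambda$.

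Suppose first that $T$ is banded. Only times $t\in\mathcal B$ with $\ell_{t_1}\le\ell_t<L\ell_{t_1}$ contribute to $\tilde N$ inside the band. Their contribution has expected squared Frobenius norm at most $C\Lambda^4p(\log L)/r=o(p)$. The claim follows by Cauchy–Schwarz.

Suppose next that $\mathrm I(T;\mathcal D\mid\mathcal F_{t_1})=O(p)$. The times at which a given pair $(i,j)$ belongs to $\mathcal A_t$ contribute at most $2(\log L)/r$ to $\int\ell_t\,dt$. For a fixed matrix $Q$, the quadratic variation of $\langle Q,\tilde N\rangle$ is therefore surely at most
$$C\Lambda^4L\int_{\mathcal B}\ell_t\|\mathcal A_t\circ Q\|_F^2\,dt\le\varepsilon_p\|Q\|_F^2,\qquad\varepsilon_p=\frac{C\Lambda^4L\log L}r\to0.$$
By the exponential supermartingale inequality,
$$E\big[\exp\{\theta\langle Q,\tilde N\rangle-\theta^2\varepsilon_p\|Q\|_F^2/2\}\mid\mathcal F_{t_1}\big]\le1.$$

The Donsker–Varadhan inequality states that $E_{\mathbb P}\phi\le\mathrm{KL}(\mathbb P\|\mathbb Q)+\log E_{\mathbb Q}e^\phi$. Apply it, given $\mathcal F_{t_1}$, to the joint law of $(T,\mathcal D)$ and the product of its marginals. This yields
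$$\theta E\langle T,\tilde N\rangle\le\mathrm I(T;\mathcal D\mid\mathcal F_{t_1})+\theta^2\varepsilon_pE\|T\|_F^2/2.$$
Taking $\theta=\pm\varepsilon_p^{-1/2}$ gives $|E\langle T,\tilde N\rangle|\le Cp\sqrt{\varepsilon_p}=o(p)$. ∎

**Lemma S6.** *If $B$ is a polynomial in $\Sigma$ and $G$, then $B\hat\Sigma\simeq B\Sigma$ and $B\hat\Sigma^2\simeq B(\Sigma^2+\omega\Sigma)$.*

*Proof.* Let $J$ be a set of at least $n/3$ rows, and put $\Delta=\hat\Sigma_J-\Sigma$. Let $\mathcal G$ be generated by $\mathcal F_0$ and the other rows. We claim that, for every bounded $\mathcal G$-measurable $B'$,
$$B\Delta B'\simeq0.\tag{S3}$$

*Banded test matrices.* Let $w'=\max(w,\lceil p/r\rceil)=o(p)$. By Lemma S3(a), we may replace $B$ by a block-diagonal $\tilde B$ with block length $w'$ and norm at most $\Lambda$. The cost in $\|\cdot\|_2$ is $C/\Lambda+o(1)$. For each $j$, we have $\sum_{i:|i-j|\le w}(\tilde Bx)_i^2\le C\Lambda^2w'$. The rows in $J$ are independent given $\mathcal G$, so
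$$E\sum_{|i-j|\le w}(\tilde B\Delta B')_{ij}^2\le C\Lambda^2w'n^{-1}E\operatorname{tr}(B'^T\Sigma B')=o(p).$$
This proves (S3) for banded test matrices.

*Test matrices with $O(p)$ information.* It suffices to show that $E(\Delta\mid T,\mathcal G)\approx0$. Let $\rho$ be the average over $k\in J$ of the conditional density of $x_k$ given $(T,\mathcal G)$, taken with respect to $\mu_0$. Then $E(\Delta\mid T,\mathcal G)=\mu_0(\rho Z_0)$. Convexity, conditional independence of the rows and the chain rule give
$$E\mu_0(\rho\log\rho)\le|J|^{-1}\sum_{k\in J}\mathrm I(T;x_k\mid\mathcal G)\le|J|^{-1}\mathrm I(T;\mathcal D\mid\mathcal F_{t_1})\le C.$$

Let $\Pi$ project onto the eigenvalues of $\Gamma_0$ that are at most $p/\sqrt r$. By Lemma S2(b),
$$E\|\Delta-\Pi\Delta\|_F^2\le\frac{\sqrt r\,E\operatorname{tr}\Gamma_0^2}{p|J|}\le\frac{Cp}{\sqrt r},$$
and conditional expectation preserves this bound. By the definition of $\Pi$,
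$$\|\Pi\mu_0(\rho1_{\rho\le\Lambda}Z_0)\|_F^2\le\Lambda p/\sqrt r.$$

The remaining part is the projection of $P-m\Sigma$, where $m=\mu_0(\rho1_{\rho>\Lambda})\le1$ and $P=\mu_0(\rho1_{\rho>\Lambda}xx^T)$. The entropy bound gives $Em\le C/\log\Lambda$. Also $0\preceq P\preceq E(\hat\Sigma_J\mid T,\mathcal G)$ and $\operatorname{tr}P\le Cpm$. Thus
$$\|P\|_2^2+\|m\Sigma\|_2^2\le\|P\|_1^{1/2}\|P\|_3^{3/2}+(Em)^{1/2}\|\Sigma\|_4^2\le C(\log\Lambda)^{-1/2}.$$
Letting $p$ and then $\Lambda$ tend to infinity proves (S3). All these bounds are uniform in $J$.

Taking $J$ to be all rows and $B'=I$ gives the first assertion. For the second, write
$$\hat\Sigma^2=n^{-2}\sum_k\|x_k\|^2x_kx_k^T+(1-n^{-1})\operatorname*{average}_{|J|=\lfloor n/2\rfloor}\hat\Sigma_J\hat\Sigma_{J^c}.$$
Two applications of (S3) give $B\hat\Sigma_J\hat\Sigma_{J^c}\simeq B\Sigma^2$.

Since $\xi_j$ is binary, $x_j^2-\Sigma_{jj}$ is a bounded multiple of $x_j$. Hence $E\operatorname{Var}_{\mu_0}\|x\|^2\le CpE\|\Sigma\|_F=o(p^2)$. Also $E|\Sigma_{jj}-1|\le C\sqrt{t_0}$. The first term in the expansion of $\hat\Sigma^2$ therefore differs from $\omega\hat\Sigma$ by $o(1)$ in $\|\cdot\|_1$. The difference lies between $-C\hat\Sigma$ and $C\hat\Sigma$, so it is $\approx0$. ∎

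**Proof of Theorems 1 and 3(a).** Let $\Phi_t=B_0\Sigma_tB_1\cdots\Sigma_tB_k$, where the $B_i$ are polynomials in $G$. For each pair of occurrences of $\Sigma_t$, write $\Phi_t=U_t\Sigma_tP_t\Sigma_tV_t$. Suppose that $\operatorname{diag}(P_t\Sigma_t)\approx\pi_tI$ for each pair and all $t\ge t_1$. Itô's formula and Lemmas S1, S4 and S5 give
$$\Phi_t\simeq\Phi_{t_1}+\sum_{\rm pairs}\int_{t_1}^t\pi_{t'}U_{t'}\Sigma_{t'}V_{t'}\,du_{t'}.\tag{S4}$$

Differentiating (1) gives $\partial_u\varphi=\theta\varphi\,\partial_\theta\varphi$. The moments $m_k(u)$ of $\nu_u$ therefore satisfy
$$m_k'=\sum_{j=1}^{k-1}(k-j)m_jm_{k-j},\qquad m_k(0)=1.$$
Apply (S4) to $\Sigma_t^k$ with starting time $-t_0$ in place of $t_1$. There are $k-j$ pairs of occurrences at separation $j$, so induction on $k$ gives $\operatorname{diag}(\Sigma_t^k)\approx m_k(u_t)I$. At $t=t_1$, this shows that $\operatorname{diag}b(G)\approx\nu(b)I$ for every polynomial $b$. Since $\nu$ has compact support, it also proves the last assertion of Theorem 1.

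Now start from $t_1$. Let $v_t=u_t-u_{t_1}$, and write $[B]=\nu(zb)$ when $B=b(G)$. For polynomials $B,B'$ in $G$, (S4) gives successively
$$B\Sigma_t\simeq BG,\qquad B'\Sigma_tB\Sigma_t\simeq B'(BG^2+v_t[B]G).$$
These relations supply the diagonal limits needed for the cubic word, and so
$$\begin{aligned}\Sigma B\Sigma^2&\simeq BG^3+\int_{t_1}^0\big\{[B]\Sigma_t^2+\Sigma_tB\Sigma_t+([BG]+v_t[B])\Sigma_t\big\}\,du_t\\&\simeq BG^3+v\big([B]G^2+BG^2+[BG]G\big)+\tfrac32v^2[B]G.\end{aligned}$$

By Lemma S6, we have $\Sigma\hat\Sigma\simeq\Sigma^2\simeq G^2+vG$, which is (2). The same lemma gives
$$\Sigma B(\hat\Sigma^2+\lambda_0\hat\Sigma)\simeq\Sigma B\Sigma^2+(\omega/h^2)\,\Sigma B\Sigma.$$
Substituting the expressions above with $B=f(G)$ proves (3) for polynomial $f$.

For general $f$, choose a polynomial $b$ uniformly close to $f$ on the support of $\nu$. Then $\|f(G)-b(G)\|_8^8\to\nu(|f-b|^8)$ is small, and Hölder's inequality completes the proof. ∎

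**Proof of Theorem 3(b).** If $t_1\ge-t_d$, then $W$ and $\mathcal D$ are independent given $\mathcal F_{t_1}$. This settles the case $t_d\ge1/n_w$, with $t_1=-t_d$. It also settles the case in which $t_d<1/n_w$ and $n_w\log p>p$, with $t_1=0$.

In the remaining case, put $\ell=n_w\log p$ and $t_1=-1/(r\ell)$. We may assume $t_1<-t_d$. Given $\mathcal F_{t_1}$, each panel haplotype then has the law of a draw $\xi$ from $\mu_0$. It suffices to prove
$$\mathrm H(\xi\mid\mathcal F_{t_1})\le C(p/\ell)\log p,\tag{S5}$$
because then $\mathrm I(W;\mathcal D\mid\mathcal F_{t_1})\le n_w\mathrm H(\xi\mid\mathcal F_{t_1})\le Cp$.

We use the ancestral recombination graph (Hudson, 1983; Griffiths and Marjoram, 1997). A sample is generated by tracing its lineages back to an earlier time, independently of the history before that time. Each pair of lineages merges at rate $\gamma_t$, and each lineage splits at each crossover point at rate $r$. The ancestors receive independent haplotypes from the earlier population.

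We first bound the entropy of $\mu_{t_1}$. Draw $\xi^0,\dots,\xi^N$ from $\mu_{t_1}$, with $N=p^3$. The genealogy at the first variant is a time-changed Kingman coalescent. At unit rate, an external branch of that coalescent has mean length $2/(N+1)$ (Fu and Li, 1993). Hence the time $\tau$ until the lineage of $\xi^0$ first merges satisfies $E\tau\le C/N$.

Choose a sampled descendant of the lineage with which it merges. The two haplotypes agree if $\tau\le t_0/2$ and neither path to the merger contains a crossover. Therefore
$$\Pr(\xi^0\notin\{\xi^1,\dots,\xi^N\})\le C(t_0^{-1}+rp)/N=o(1/p).$$
It follows that
$$E\,\mathrm H(\mu_{t_1})\le\mathrm H(\xi^0\mid\xi^1,\dots,\xi^N)\le\log(N+1)+o(1)\le C\log p.$$

Now trace $\xi$ back to time $t_1$. Two adjacent variants have different ancestors with probability at most $r|t_1|=1/\ell$. The set of these breakpoints is independent of $\mathcal F_{t_1}$ and has entropy at most $C(p/\ell)\log p$. It divides the chromosome into at most $1+p/\ell$ segments on average. Given the breakpoints and $\mathcal F_{t_1}$, each segment is distributed as a marginal of $\mu_{t_1}$. Subadditivity of entropy proves (S5). ∎

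## S3 Theorems 2 and 4 (prediction accuracy)

Given the genotype data, $(\beta,\hat\beta_S)$ is centered Gaussian with
$$\operatorname{Cov}(\beta,\hat\beta_S)=\frac{h^2}p\hat\Sigma,\qquad\operatorname{Cov}(\hat\beta_S)=\frac{h^2}p(\hat\Sigma^2+\lambda_{0,p}\hat\Sigma),\tag{S6}$$
where $\lambda_{0,p}=p(1-h^2)/(nh^2)\to\lambda_0$.

**Proof of part (a).** Let $t_1=-1/(rw)$, so that $\ell_{t_1}=w$. Each entry of $\Sigma-G$ has variance at most $C|t_1|$. Together with Lemma S3(a), this gives $\|\mathrm{Blk}_w\Sigma-G\|_2\to0$.

Each entry of the panel covariance differs from the corresponding entry of $\Sigma$ by $O(n_w^{-1}+t_d)$ in mean square. For $\hat\Sigma$, the difference is $O(1/n)$. Thus $\|\hat G-G\|_2\to0$ for both $\hat G=\hat\Sigma_B$ and $\hat G=\hat\Sigma_{BW}$. A Lipschitz function of symmetric matrices is Lipschitz in the Frobenius norm, so $f(\hat G)\approx f(G)$.

The matrix $f(G)$ is $\mathcal F_{t_1}$-measurable and is therefore a test matrix. For $\hat\beta=f(\hat G)s$, (S6) and Theorems 1 and 3(a) give
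$$E\hat\beta^T\Sigma\beta\to h^2\nu(f\psi),\qquad E\hat\beta^T\Sigma\hat\beta\to h^2\nu(f\psi_f)+\delta\nu(zf^2)>0.\tag{S7}$$
Also $E\|\hat\beta\|^2=O(1)$. This proves (6) and regularity.

We now evaluate the limit at $f_*$. Equation (1) at $\theta=-1/\lambda$ shows that $\nu\{z/(z+\lambda)\}=d$. Hence $\nu\{1/(z+\lambda)\}=de^{ud}$ and $1/d=1+\lambda e^{ud}$. For $g=zf_*$, it follows that
$$\nu(g)=d(1-v\alpha+\eta\alpha e^{ud})=\alpha,\qquad\nu(zg)=1-v\alpha-(\lambda-\eta)\alpha.$$
Substitution gives $\psi_{f_*}(z)/z=z+v+\alpha\{\eta(1+v)-v^2/2\}=z+v$ on the support of $\nu$. Thus
$$\psi_{f_*}=\psi\ \text{ on the support of }\nu,\qquad\nu(f_*\psi)=1-(\lambda-\eta)\alpha=F(a).\tag{S8}$$
The limit in (6) is therefore $h^2F(a)-O(\delta)$. ∎

**Proof of part (b).** Take $t_1=-1/(rw)$ for Theorem 2, and take $t_1$ from Theorem 3(b) for Theorem 4. Let $\mathcal W$ denote the genotype data used by the estimator, and put
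$$\mathcal Q(\hat\beta)=E(2\hat\beta^T\Sigma\beta-\hat\beta^T\Sigma\hat\beta).$$
Multiply $\hat\beta$ by the scalar that maximizes $\mathcal Q$. Then $A^2E(y_{\rm new}^2)=\mathcal Q(\hat\beta)=E\hat\beta^T\Sigma\hat\beta$, which is $O(1)$. Regularity gives $E\|\hat\beta\|^2=O(1)$.

Let $\beta_*=f_*(G)\hat\beta_S$ and $e=\Sigma(\beta-\beta_*)$. By concavity,
$$\mathcal Q(\hat\beta)\le\mathcal Q(\beta_*)+2E(\hat\beta-\beta_*)^Te.\tag{S9}$$
The calculation in (S7), together with (S8), gives $\mathcal Q(\beta_*)\to h^2F(a)$. It remains to show that the last term vanishes.

By (S6), the conditional covariance of $e$ with either $s$ or $\hat\beta_S$ is $h^2\Psi/p$, where
$$\Psi=\Sigma\hat\Sigma-\Sigma f_*(G)(\hat\Sigma^2+\lambda_{0,p}\hat\Sigma).$$
Theorems 1 and 3(a) and (S8) show that $\Psi\simeq0$. In particular, $E\beta_*^Te=h^2p^{-1}E\langle f_*(G),\Psi\rangle\to0$.

To handle $\hat\beta$, split the noise in $s$ into two independent halves:
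$$s=s'+\sigma\zeta'',\qquad s'=\hat\beta_S+\sigma\zeta',\qquad\sigma^2=\delta/(2p),$$
where $\zeta'$ and $\zeta''$ are standard Gaussian. Define
$$T=\sigma^{-1}E(\hat\beta\,\zeta''^{\,T}\mid s',\mathcal W).$$
Bessel's inequality gives $E\|T\|_F^2\le\sigma^{-2}E\|\hat\beta\|^2=O(p)$.

Condition on $(\mathcal D,\mathcal W)$, and let $V$ be the covariance of $s$. Joint Gaussianity gives $E(\zeta''\mid s)=\sigma V^{-1}s$ and $E(e\mid s)=h^2p^{-1}\Psi V^{-1}s$. The first identity shows that the conditional mean of $T$ is $E(\hat\beta s^T)V^{-1}$. Combining it with the second and removing the conditioning,
$$E\hat\beta^Te=h^2p^{-1}E\langle T,\Psi\rangle.$$

We finish by checking that $T$ is a test matrix. For a local estimator and $|i-j|>w$, the variable $\zeta''_j$ is independent of $\hat\beta_i$ given $(s',\mathcal W)$, so $T_{ij}=0$. For a panel-based estimator, Theorem 3(b) and the capacity bound for the Gaussian channel give
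$$\mathrm I(T;\mathcal D\mid\mathcal F_{t_1})\le\mathrm I(\mathcal W;\mathcal D\mid\mathcal F_{t_1})+\frac p2\log\Big(1+\frac{2E\|\hat\beta_S\|^2}\delta\Big)=O(p).$$
In both cases $E\hat\beta^Te\to0$, and (S9) proves the bound. ∎

**Proof of Corollaries 1 and 2.** At $a=0$, the law $\nu$ is the point mass at one. Theorem 2(a) with $w=1$ and $f\equiv1$ therefore shows that $\hat\beta_S$ has limiting accuracy $h^2F(0)$.

A local estimator remains local for any larger window, so Theorem 2 with $\delta\to0$ shows that $F$ is nondecreasing. Computing the accuracy of $\hat\beta_S$ from (6) at $a=1$ gives
$$F(0)=\frac{\nu(z^2)^2}{\nu\{z^2(z+\lambda)\}}<\nu\Big(\frac{z^2}{z+\lambda}\Big)=F(1),$$
where $\nu$ and $\lambda$ are taken at $a=1$. This is the Cauchy–Schwarz inequality, and it is strict because $\nu$ has variance $u>0$. For fixed $u+v$, the expression (4) is real analytic in $u$, and $u$ is strictly increasing in $a$. A nonconstant nondecreasing analytic function is strictly increasing.

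The estimator $\hat\beta_R$ equals $E(\beta\mid\mathcal D,y)$. It maximizes $\mathcal Q$, and hence $A^2$, among all functions of $(\mathcal D,y)$. Comparison with Theorem 2(a) at $a=1$ gives $\liminf A^2(\hat\beta_R)\ge h^2F(1)$. The remaining claims of Corollary 1 follow from (4), using $d<1$ and
$$\lambda-\eta=\frac{\omega}{h^2}+\frac{v(2+v)}{2(1+v)}.$$

In Corollary 2, the matrix $\hat\Sigma_{BW}$ has rank at most $n_w\lceil p/w\rceil=o(p)$. Hence $(\hat\Sigma_{BW}+\lambda'I)^{-1}\approx I/\lambda'$. By (S6), the estimator has the same limiting accuracy as $\hat\beta_S$. ∎
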